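\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{xmp}{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\inn}{\mathrm{inner}\;}

\title{Cup products give the value of free-fermion state sums in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $n\ge 3$ and let $rn$ be even. From an $(n-2)$-cocycle with values in symmetric $r\times r$ matrices, we construct normalized quasi-Gaussian Grassmann weights of $n$-simplices. For $n=4$, $r=1$, they are the weights of Korepanov's 3--3 relation. We calculate the resulting Berezin integral, up to a fourth root of unity, for every compact oriented piecewise linear manifold, with or without boundary. The case of a ball gives relations for all Pachner moves in all dimensions. For a closed manifold, the answer is a torsion multiplied by the Pfaffian of a cup-product form on the first cohomology. In particular, the four-dimensional free-fermion invariant, whose existence has rested on a conjectural identity, exists, is a homotopy invariant, and is trivial for simply connected manifolds.
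\end{abstract}

\section{Introduction}\label{s:i}

\subsubsection*{Free fermions on a triangulated four-manifold}

Two triangulations of a closed piecewise linear (PL) manifold are always connected by Pachner moves~\cite{Pachner}. One can therefore look for manifold invariants by assigning to simplices weights that obey one algebraic relation for each move. In dimension four, Korepanov and Sadykov~\cite{KS} found a large family of relations for the move 3--3 in which a tetrahedron carries one Grassmann variable, and a 4-simplex carries a Gaussian function of five such variables. Korepanov~\cite{K} then discovered a nonlinear parameterization of such relations by a complex 2-cocycle~$\omega$. The goal was a topological field theory for pairs $(M,h)$, where $M$ is a PL 4-manifold and $h=[\omega]\in H^2(M;\CC)$.

The work was continued in \cite{Kc,KI,KII}. The invariant proposed in~\cite{KII} is the square root of the torsion of an ``exotic'' chain complex, multiplied by local factors. Three questions were left open. First, the 3--3 relation with these factors is a conjecture in~\cite{KII}, supported by numerical checks. Second, the acyclicity of the complex is an assumption. The third and main question is what the invariant measures, and whether it depends on the PL structure. Calculations were announced in~\cite{KI} for a later paper, but we know of no general evaluation. Semisimple oriented field theories do not detect exotic 4-manifolds~\cite{Reutter}, but the fermionic theory is not given in that form, and a state sum separating a nonorientable exotic pair has recently been reported~\cite{Hoehn}.

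\subsubsection*{The results of this paper}

We construct the theory in every dimension $n\ge3$, for matrix-valued cocycles and with coefficients in a flat bundle, and we solve it. Theorem~\ref{th:main} expresses the amplitude $I(M,\omega)$ of any compact connected oriented triangulated $n$-manifold through ordinary cochains and their cup product. We write $\doteq$ for equality up to a fourth root of unity. The normalization of our weights has this ambiguity, and we make no statement about the remaining phase.

The main consequences are as follows.
\begin{itemize}\itemsep 0pt
\item The weights satisfy relations for \emph{all Pachner moves in all dimensions}, with explicit local coefficients (Theorem~\ref{th:P}).
\item For a closed~$M$ and a scalar cocycle of class~$h$,
\begin{equation}\label{intro}
I(M,\omega)\doteq |\Tors H_1(M;\ZZ)|\cdot \Pf\bigl(\langle a_i\cup a_j\cup h,[M]\rangle\bigr),
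\end{equation}
where the $a_i$ form a basis of $H^1(M;\ZZ)$. With a flat bundle, the first factor becomes the Reidemeister torsion (Theorem~\ref{th:closed}).
\item With constant coefficients, the amplitude is a homotopy invariant relative to the boundary (Theorem~\ref{th:h}). So it does not distinguish exotic pairs, closed or not.
\item The three questions above are answered, up to the phase just mentioned (Theorem~\ref{th:4}). The conjectured relation holds, the exotic complex is acyclic exactly when $\cup\,h\colon H^1\to H^3$ is an isomorphism, and the invariant is~\eqref{intro}.
\end{itemize}

\subsubsection*{Cocycles modulo $\omega$ and the origin of the cup product}

The linear algebra on a single simplex comes from Korepanov's work. The scalar products of his four-dimensional edge operators are tabulated in \cite{Kc,KI}. In~\cite{Kh}, he colors simplices by cocycles modulo~$\omega$ for $n=5$ and $n=3$, and introduces the scalar case of our bilinear form~\eqref{form}. The relations in~\cite{Kh} are equalities between spaces of permitted colorings. Other solutions of higher polygon equations can be found in \cite{DK,MM,Wan}.

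Two things are added here. One is a normalization of the weights, based on the classical fact that a pure spinor is a square root of a volume on its annihilator~\cite{C}. The other is the observation that the complex governing the Berezin integral is the middle quotient in a three-step filtration of a very simple complex, made of the cochains of the links of $(n-2)$-simplices. The two other quotients calculate ordinary cohomology, and the map connecting them is the cup product with~$\omega$.

A useful guide, on which no proof below relies, is the continuum theory of anticommuting forms $a$ and~$z$, of degrees $1$ and $n-2$, with action $\int (z\,\mathrm da+\frac12\, a\,a\,\omega)$. Without the second term, it is of the kind that Schwarz~\cite{Schwarz} related to torsion.

\subsubsection*{Organization of the paper}

In what follows,
\begin{itemize}\itemsep 0pt
\item Section~\ref{s:G} reduces Berezin integration of quasi-Gaussian elements to a calculation with volumes,
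\item Section~\ref{s:w} defines the weight of an $n$-simplex,
\item Section~\ref{s:M} defines and calculates the amplitude of a manifold,
\item Section~\ref{s:c} derives the Pachner relations and the manifold invariants,
\item and Section~\ref{s:4} returns to the four-dimensional theory of \cite{K,KI,KII}.
\end{itemize}

\section{Some facts about volumes and Grassmann algebras}\label{s:G}

\subsection{Volumes and torsions}

A \emph{volume} on a finite-dimensional complex space~$V$ is a nonzero element of its top exterior power $\det V$, taken up to sign. A volume on the zero space is thus a nonzero number. All equalities between volumes or torsions are understood up to sign. A basis is \emph{unimodular} if its exterior product is the volume. A space $\Lambda\otimes\CC$, with $\Lambda$ a finitely generated abelian group, has the \emph{integer volume}, given by any basis of $\Lambda/\Tors\Lambda$. Volumes pass to dual spaces and direct sums. In a finite exact sequence beginning and ending with zero, volumes on all terms but one determine a volume on the remaining term.

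Let $K=(K^0\to K^1\to K^2)$ be a complex of spaces with volumes. Its \emph{torsion}~$[K]$ is the image of $\vol K^0\vol K^2/\vol K^1$ under the canonical isomorphism with $\det H^0\otimes(\det H^1)^{-1}\otimes\det H^2$. If the cohomology spaces also have volumes, we write
\[
[K]=c\,\frac{\vol H^0\,\vol H^2}{\vol H^1},\qquad c\in\CC .
\]
For example, $\CC\xrightarrow{c}\CC\to0$ has torsion~$c$. We use two standard properties \cite{Milnor,Turaev}.
\begin{itemize}\itemsep 0pt
\item If $0\to K'\to K\to K''\to0$ is exact and compatible with the volumes, then $[K]=[K'][K'']$, the determinant lines being identified by the long exact sequence.
\item Passing to the dual complex, placed again in degrees $0,1,2$ and taken with all the dual volumes, replaces $c$ by~$c^{-1}$.
\end{itemize}

\subsection{The square root of a volume}

Consider the complex Grassmann algebra with generators $x_1,\dots,x_p$. The Berezin integral $\int f\,\mathrm dx$ is the coefficient of the top monomial in~$f$. The left derivatives~$\partial_i$ and the left multiplications by~$x_i$ span a $2p$-dimensional space~$\mathcal V$ of operators, with the nondegenerate scalar product $\langle d,d'\rangle=dd'+d'd$.

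The elements annihilated by a maximal isotropic subspace $L\subset\mathcal V$ form a line, see~\cite{C} or \cite[Theorem~2]{K}. Following~\cite{K}, we call its nonzero elements \emph{quasi-Gaussian}. Each of them is even or odd. If $W$ is such an element, $d_i\in L$ and $e_j\in\mathcal V$, then moving the~$d_i$ to the right gives
\begin{equation}\label{det}
d_1\cdots d_k\,e_1\cdots e_k\,W=\pm\det\bigl(\langle d_i,e_j\rangle\bigr)\,W .
\end{equation}

Let $f^{\rev}$ be obtained from~$f$ by reversing every monomial, and put $(f,g)=\int f^{\rev}g\,\mathrm dx$. This form is nondegenerate, and is either symmetric or skew-symmetric. Writing $f=f_0+x_if_1$ and $g=g_0+x_ig_1$, one sees that $(df,g)=(f,dg)$ for $d=x_i$ and $d=\partial_i$, hence for all $d\in\mathcal V$. The next lemma is a form of a result of Cartan and Chevalley~\cite{C}.

\begin{lemma}\label{l:sqrt}
Let $d_1,\dots,d_p$ be a basis of a maximal isotropic subspace~$L$. There is a nonzero~$W$ annihilated by~$L$, unique up to sign, such that
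\begin{equation}\label{sqrt}
d_1\cdots d_p\,f=(W,f)\,W\qquad\text{for all }f .
\end{equation}
\end{lemma}

\begin{proof}
The operator $D=d_1\cdots d_p$ is nonzero by~\eqref{det}, and $dD=Dd=0$ for $d\in L$. Let $W_0\ne0$ be annihilated by~$L$. From $dD=0$ we get $Df=(W_1,f)W_0$ for some $W_1\neq0$. From $Dd=0$ we get $dW_1=0$. So $W_1$ is proportional to~$W_0$, and it remains to rescale.
\end{proof}

\begin{dfn}
For the volume $v=d_1\wedge\dots\wedge d_p$ on~$L$, the element~$W$ of Lemma~\ref{l:sqrt} is denoted~$\sqrt v$. As $v$ is taken up to sign, $\sqrt v$ is defined up to a fourth root of unity.
\end{dfn}

It follows from~\eqref{sqrt} that $\sqrt{cv}\doteq\sqrt c\,\sqrt v$, and that $\sqrt{v\wedge v'}\doteq\sqrt v\,\sqrt{v'}$ if $v$ and~$v'$ involve disjoint sets of variables.

\begin{xmp}\label{x:Gauss}
Let $W=\exp(-\frac12x^{\mathrm T}Fx)$, with $F$ skew-symmetric, and let $d_i=\partial_i+(Fx)_i=W\partial_iW^{-1}$. Since $W^{\rev}=W^{-1}$, we have $\sqrt{d_1\wedge\dots\wedge d_p}\doteq W$.
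\end{xmp}

\begin{xmp}\label{x:delta}
For two variables $x^\pm$, taking $f=x^+$ in~\eqref{sqrt} shows that the square root of $(x^+-x^-)\wedge(\partial^++\partial^-)$ is the Grassmann delta function $x^+-x^-$.
\end{xmp}

\subsection{Integration in the presence of zero modes}

Divide the variables into inner ones~$x'$ and outer ones~$x''$, so that $\mathcal V=\mathcal V'\oplus\mathcal V''$. Let $R$ be the projection onto~$\mathcal V''$.

\begin{lemma}\label{l:int}
Let $L\subset\mathcal V$ and $\Gamma\subset\mathcal V'$ be maximal isotropic subspaces with volumes $v$ and~$g$. Let $N\subset L\cap\Gamma$ be a subspace with a unimodular basis $\zeta_1,\dots,\zeta_k$. Choose $y_j\in\mathcal V'$ with $\langle\zeta_i,y_j\rangle=\delta_{ij}$, and put
\[
J=\int(\sqrt g)^{\rev}\;y_1\cdots y_k\sqrt v\;\mathrm dx' .
\]
Let $K$ be the complex $L\to\Gamma^*\to N^*$ given by the scalar product and by restriction.
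\begin{enumerate}\itemsep 0pt
\item If $H^1(K)\ne0$, then $J=0$.
\item If $H^1(K)=0$, then $R$ embeds $H^0(K)/N$ in~$\mathcal V''$ as a maximal isotropic subspace, and $J\doteq\sqrt{R([K]/\vol N)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=\sqrt v$, $G=\sqrt g$ and $Y=y_1\cdots y_k$. Since $\Gamma$ annihilates~$G$,
\begin{equation}\label{Gd}
\int G^{\rev}\,(d f)\,\mathrm dx'=0\qquad\text{for all }d\in\Gamma\text{ and all }f.
\end{equation}
The image of~$L$ in~$\Gamma^*$ is the annihilator of $L\cap\Gamma$. So $H^1(K)=0$ means that $L\cap\Gamma=N$.

1. There is a nonzero $d\in L\cap\Gamma$ orthogonal to all~$y_j$, and it annihilates~$YW$. Take $y\in\mathcal V'$ with $\langle d,y\rangle=1$. Then $YW=dyYW$, and $J=0$ by~\eqref{Gd}.

2. Suppose first that there are no outer variables. Complete the~$\zeta_i$ to unimodular bases of $L$ and~$\Gamma$ by vectors $l_1,\dots,l_b$ and $g_1,\dots,g_b$. Let $D_L$ and~$D_\Gamma$ be the products of the operators in these bases, and let $Y'=y_k\cdots y_1$. By~\eqref{sqrt},
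\[
(G,YD_LY'G)=\pm(W,Y'G)\,(G,YW)=\pm J^2 .
\]
By~\eqref{det}, $D_LY'G=\pm l_1\cdots l_bG$. Using \eqref{sqrt} and~\eqref{det} once more, together with $\langle\zeta_i,l_j\rangle=0$, we get
\[
J^2G=\pm D_\Gamma\,Y\,l_1\cdots l_b\,G=\pm\det\bigl(\langle l_i,g_j\rangle\bigr)\,G .
\]
This determinant is $[K]/\vol N$, as required.

In general, $H^0(K)$ consists of the $e\in L$ whose inner part $e-Re$ lies in~$\Gamma$. Hence $R$ maps it onto an isotropic subspace, with kernel $L\cap\Gamma=N$. The image has dimension $\dim L-\dim\Gamma$, so it is maximal. Keep the basis $\{\zeta_i,g_j\}$ of~$\Gamma$, and take a unimodular basis $\{\zeta_i,l_j,e_\mu\}$ of~$L$ in which the $\zeta_i$ and~$e_\mu$ span $H^0(K)$. Adding elements of~$N$, we make the~$e_\mu$ orthogonal to all~$y_j$. Then $e_\mu YW=0$, and \eqref{Gd} gives $(Re_\mu)J=0$. Thus $J=c\sqrt{\bigwedge Re_\mu}$ for a number~$c$.

Choose a complementary maximal isotropic subspace $\Lambda\subset\mathcal V''$, with the volume~$\lambda$ dual to $\bigwedge Re_\mu$. The case already proved gives $(\sqrt\lambda,\sqrt{\bigwedge Re_\mu}\,)^2=\pm1$. Applied to $L$ and $\Gamma\oplus\Lambda$, it gives $(\sqrt\lambda,J)^2=\pm\det(\langle l_i,g_j\rangle)$, because $\langle e_\mu,g_j\rangle=0$. Therefore $c^2=\pm\det(\langle l_i,g_j\rangle)$, which is the assertion.
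\end{proof}

\section{The weight of a single $n$-simplex}\label{s:w}

\subsection{The cocycle}

Fix $n\ge3$ and $r\ge1$ such that $r(n-2)=2m$ is even. Let $M$ be a compact connected oriented PL $n$-manifold with a combinatorial triangulation whose vertices are ordered. The letters $s$, $t$, $u$ denote simplices of dimensions $n-2$, $n-1$, $n$, and we call the simplices~$t$ \emph{facets}. The simplices~$u$ are oriented by~$M$, and all others by the order of their vertices. Incidence numbers are written $[u:t]$ and~$[t:s]$.

Let $E$ be a flat bundle with fiber~$\CC^r$ and structure group $\mathrm{SL}_r(\CC)$. The principal case is that of \emph{constant coefficients}, $E=\CC^r$. The flat sections over a simplex~$\sigma$ form a space~$E_\sigma$ with a volume, and restriction identifies it with the corresponding space of any face. All spaces of $E$-valued cochains thus have standard volumes.

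Our parameter is a cocycle $\omega\in Z^{n-2}(M;\Sym^2E)$ whose values, regarded as symmetric maps $\omega_s\colon E_s^*\to E_s$, are all \emph{invertible}. A generic representative of any cohomology class has this property, because any single~$\omega_s$ can be changed arbitrarily by adding a coboundary. We choose square roots
\[
q_s=\sqrt{(-1)^{\lfloor r/2\rfloor}\det\omega_s}\,.
\]

For $\sigma=t$ or~$u$, let $C(\sigma)=C^{n-2}(\sigma;E)$, and let $Z(\sigma)$ be the subspace of cocycles. It has the integer volume in any unimodular trivialization of~$E$ over~$\sigma$. It contains the subspace $\omega E_\sigma^*$, to which we give the volume of~$E_\sigma^*$. The quotients
\[
V_t=Z(t)/\omega E_t^*,\qquad L_u=Z(u)/\omega E_u^*
\]
acquire volumes $\nu_t$ and~$\nu_u$, which we call \emph{natural}.

\subsection{The Euclidean space of a facet}

Define a nondegenerate symmetric form on~$C(t)$ by
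\begin{equation}\label{form}
\langle z,z'\rangle_t=\sum_{s\subset t}[t:s]\;z_s\cdot\omega_s^{-1}z'_s .
\end{equation}
Its basic property is
\begin{equation}\label{basic}
\langle z,\omega f\rangle_t=f\cdot(\delta z)_t,\qquad f\in E_t^* .
\end{equation}

\begin{lemma}\label{l:t}
The form~\eqref{form} induces a nondegenerate form on the $2m$-dimensional space~$V_t$. Let $(\beta_t,\gamma_t)\colon V_t\to\CC^m\oplus\CC^m$ be any isomorphism such that
\[
\langle z,z'\rangle_t=\beta_t(z)\cdot\gamma_t(z')+\beta_t(z')\cdot\gamma_t(z).
\]
Then the standard volume of\/ $\CC^m\oplus\CC^m$ corresponds to $\nu_t\prod_{s\subset t}q_s$.
\end{lemma}

\begin{proof}
By~\eqref{basic}, $Z(t)$ is the orthogonal complement of $\omega E_t^*$ in the $rn$-dimensional space~$C(t)$. This proves the first statement.

Take a unimodular basis $f_i$ of~$E_t^*$, and cochains~$c_i$ whose coboundaries form the dual basis. The $\omega f_i$, lifts of a $\nu_t$-unimodular basis of~$V_t$, and the~$c_i$ together form a unimodular basis of~$C(t)$. By~\eqref{basic}, its Gram determinant is $(-1)^r$ times that of~$\nu_t$. By~\eqref{form}, it also equals $(-1)^{r\lfloor n/2\rfloor}\prod_s\det\omega_s^{-1}$. So the Gram determinant of~$\nu_t$ is
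\[
(-1)^{r+r\lfloor n/2\rfloor+n\lfloor r/2\rfloor}\prod_{s\subset t}q_s^{-2}=(-1)^m\prod_{s\subset t}q_s^{-2},
\]
where the signs are compared separately for $n$ even and for $n$ odd, $r$ even. The Gram determinant of the standard volume is~$(-1)^m$.
\end{proof}

We fix $\beta_t,\gamma_t$ for every facet, and attach to the facet a column~$x_t$ of $m$ Grassmann variables, with derivatives~$\partial_t$. For $m=1$, the freedom in this choice is the gauge freedom of~\cite{K}.

\subsection{The weight}

Let $\Sigma$ be a closed connected oriented $(n-1)$-manifold made of facets, over which $E$ is trivial. Put $\epsilon_t=1$ if the orientation of~$t$ agrees with that of~$\Sigma$, and $\epsilon_t=-1$ otherwise. To a cocycle $z\in Z^{n-2}(\Sigma;\CC^r)$ we assign the operator
\begin{equation}\label{dz}
d_z^{\Sigma}=\sum_{t\subset\Sigma}\bigl(\beta_t(z)\cdot\partial_t+\epsilon_t\,\gamma_t(z)\cdot x_t\bigr).
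\end{equation}

\begin{lemma}\label{l:S}
The map $z\mapsto d_z^\Sigma$ identifies $Z^{n-2}(\Sigma;\CC^r)/\omega\CC^r$ with a maximal isotropic space of operators.
\end{lemma}

\begin{proof}
We have $\langle d_z^\Sigma,d_{z'}^\Sigma\rangle=\sum_t\epsilon_t\langle z,z'\rangle_t=0$, since each~$s$ contributes twice, with opposite signs. If $d_z^\Sigma=0$, then $z|_t=\omega f_t$ for every~$t$. As the~$\omega_s$ are invertible, the~$f_t$ of adjacent facets coincide, so $z\in\omega\CC^r$. Finally, if $\Sigma$ has $b$ facets, it has $nb/2$ simplices~$s$, and the top coboundary has rank $r(b-1)$. The dimension of our space is thus $rnb/2-r(b-1)-r=mb$, which is the number of variables.
\end{proof}

\begin{dfn}\label{d:W}
Let $\nu_\Sigma$ be the quotient of the integer volume on $Z^{n-2}(\Sigma;\CC^r)$ by the volume of~$\CC^r\cong\omega\CC^r$. We put
\[
\W_\Sigma=\sqrt{\nu_\Sigma\,\textstyle\prod_{s\subset\Sigma}q_s}\,.
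\]
The \emph{weight} of an $n$-simplex is $\W_u=\W_{\partial u}$. Its annihilator is~$L_u$, and $\nu_{\partial u}=\nu_u$.
\end{dfn}

To write the weight explicitly, take a $\nu_u$-unimodular basis~$z_i$ of~$L_u$. Let $\mathsf B$ and~$\mathsf G$ be the square matrices whose $i$-th rows consist of the coefficients of derivatives and of variables in $d_{z_i}^{\partial u}$. If $\mathsf B$ is invertible, Example~\ref{x:Gauss} gives
\begin{equation}\label{eta}
\W_u\doteq\eta_u\exp\bigl(-\tfrac12x^{\mathrm T}F_ux\bigr),\qquad F_u=\mathsf B^{-1}\mathsf G,\qquad \eta_u^2=\det\mathsf B\prod_{s\subset u}q_s .
\end{equation}

\begin{xmp}\label{x:4}
Let $n=4$, $r=1$ and $u=12345$. For an edge~$b$, regarded as a 1-cochain, the operator $d_b=d_{\delta b}^{\partial u}$ involves only the tetrahedra containing~$b$. A combination $\sum c_bd_b$ vanishes exactly when $\delta c$ is proportional to~$\omega$. So the~$d_b$ are the normalized edge operators of~\cite{K}, and $\omega$ is the cocycle assigned there to~$\W_u$. Moreover, $\langle d_{12},d_{13}\rangle_{1234}=\omega_{123}^{-1}$, as in the tables of \cite{Kc,KI}.
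\end{xmp}

\section{The amplitude of a manifold}\label{s:M}

\subsection{Definition of the amplitude}

From now on, $\Sigma=\partial M$. It may be empty or disconnected, and $E$ need not be trivial over it. Simplices not contained in~$\Sigma$ are called \emph{inner}. Put
\[
C_c=C^{n-2}(M,\Sigma;E),\quad Z_c=Z^{n-2}(M,\Sigma;E),\quad H_c=H^0(M,\Sigma;E^*),
\]
and $N=Z_c/\omega H_c$. Note that $H_c=0$ unless $M$ is closed.

Both for~$M$ and for the pair $(M,\Sigma)$, we choose volumes on the spaces $Z^{n-2}(\,\cdot\,;E)$, $H^0(\,\cdot\,;E^*)$ and $H^1(\,\cdot\,;E^*)$, making the same choices in the two cases if $\Sigma=\emptyset$. The spaces $H^n(\,\cdot\,;E)$ and $H^{n-1}(\,\cdot\,;E)$ then get volumes by Poincar\'e--Lefschetz duality. \emph{With constant coefficients, we always take the integer volumes.}

For an inner facet~$t$, introduce two copies $x_t^\pm$ of its variables, and write $\W_u$ in terms of the copy with the sign~$[u:t]$. To $z\in Z_c$ corresponds the operator
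\begin{equation}\label{zero}
\sum_u d_z^{\partial u}=\sum_{\inn t}\bigl(\beta_t(z)\cdot(\partial_t^++\partial_t^-)+\gamma_t(z)\cdot(x_t^+-x_t^-)\bigr).
\end{equation}
If it vanishes, then $z|_u=\omega f_u$ for all~$u$ by Lemma~\ref{l:S}, and the~$f_u$ make up an element of~$H_c$. So \eqref{zero} embeds~$N$ in the space of inner operators. These zero modes would make the plain integral of $\prod\W_u$ vanish, and we compensate for them in the manner of~\cite{KII}.

\begin{dfn}\label{d:I}
Let $\zeta_1,\dots,\zeta_k$ be a unimodular basis of~$N$, and let $y_j$ be inner operators with $\langle\zeta_i,y_j\rangle=\delta_{ij}$. The \emph{amplitude} of~$M$ is
\begin{equation}\label{I}
I(M,\omega)=\prod_{\inn s}q_s^{-1}\int\Bigl(y_1\cdots y_k\prod_u\W_u\Bigr)\Big|_{x_t^+=x_t^-=x_t}\;\prod_{\inn t}\mathrm dx_t .
\end{equation}
\end{dfn}

This is a function of the boundary variables, and a number if $M$ is closed. When the~$y_j$ contain no derivatives, there is no need to double the variables.

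\subsection{The general theorem}

We now describe the ingredients of the answer. Define numbers $\tau(M)$ and $\tau(M,\Sigma)$ by
\begin{equation}\label{tau}
[\,C^{n-2}\to C^{n-1}\to C^n\,]=\tau\;\frac{\vol Z^{n-2}\,\vol H^n}{\vol H^{n-1}},
\end{equation}
using absolute or relative cochains with values in~$E$. With constant coefficients, $\tau=|\Tors H^{n-1}(\,\cdot\,;\ZZ)|^r$, because $H^n(\,\cdot\,;\ZZ)$ is free. By duality,
\begin{equation}\label{tauZ}
\tau(M,\Sigma)=|\Tors H_1(M;\ZZ)|^r,\qquad \tau(M)=|\Tors H_1(M,\Sigma;\ZZ)|^r .
\end{equation}

Next, using the Alexander--Whitney cup product, put
\begin{equation}\label{Pdef}
P=\frac{\{(a,z)\in Z^1(M;E^*)\oplus C^{n-2}(M;E)\colon\ \delta z=a\cup\omega\}}{\{(\delta f,\,f\cup\omega)\colon\ f\in C^0(M;E^*)\}} .
\end{equation}
The maps $z\mapsto(0,z)$ and $(a,z)\mapsto[a]$ give an exact sequence
\begin{equation}\label{seq}
0\to H^0(M;E^*)\xrightarrow{\omega}Z^{n-2}(M;E)\to P\to H^1(M;E^*)\xrightarrow{\cup\,\omega}H^{n-1}(M;E).
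\end{equation}
In particular, $N\subset P$. If the last map is onto, \eqref{seq} determines a volume on~$P$, and hence on~$P/N$.

Finally, an element $(a,z)\in P$ defines an operator $R(a,z)$ in the boundary variables. On each facet $t\subset\Sigma$, write $a|_t=\delta f_t$. Then $z-f_t\cup\omega$ is a cocycle on~$t$, and its class in~$V_t$ is well defined. We substitute these classes in~\eqref{dz}.

\begin{theorem}\label{th:main}
If the map $\cup\,\omega\colon H^1(M;E^*)\to H^{n-1}(M;E)$ is not onto, then $I(M,\omega)=0$. If it is onto, then $R$ identifies $P/N$ with a maximal isotropic space of boundary operators, and
\begin{equation}\label{main}
I(M,\omega)\doteq\sqrt{\tau(M)\,\tau(M,\Sigma)\,\Bigl(\prod_{s\subset\Sigma}q_s\Bigr)\,R\bigl(\vol(P/N)\bigr)}\;.
\end{equation}
\end{theorem}

\begin{proof}
Throughout the proof, sums and direct sums over~$t$ run over the inner facets.

\smallskip
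\emph{Step 1: reduction to a torsion.}
Apply Lemma~\ref{l:int} to $L=\bigoplus_uL_u$ and to the space~$\Gamma$ with the unimodular basis formed by the components of all $\partial_t^++\partial_t^-$ and $x_t^+-x_t^-$. By Example~\ref{x:delta}, $J$ is the integral in~\eqref{I}.

The right-hand side of~\eqref{zero}, with an arbitrary $w_t\in V_t$ in place of~$z$ in each summand, identifies $\bigoplus_tV_t$ with~$\Gamma$. The scalar product of $(z_u)\in L$ with $(w_t)\in\Gamma$ is $\sum_t\langle\sum_u[u:t]z_u,\,w_t\rangle_t$. Using the forms~\eqref{form} to identify $\Gamma^*$ with $\bigoplus_tV_t$ as well, we turn the complex of Lemma~\ref{l:int} into
\[
\mathcal L=\Bigl(\bigoplus_uL_u\to\bigoplus_tV_t\to N^*\Bigr),
\]
with the differentials
\begin{equation}\label{diff}
(z_u)\mapsto\Bigl(\sum_u[u:t]\,z_u|_t\Bigr)_t\,,\qquad (w_t)\mapsto\Bigl(z\mapsto\sum_t\langle w_t,z\rangle_t\Bigr).
\end{equation}
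We equip $\mathcal L$ with the natural volumes $\nu_u$ and~$\nu_t$. The volumes required in Lemma~\ref{l:int} differ from these by the factors $\prod_{s\subset u}q_s$ (Definition~\ref{d:W}) and $\prod_{s\subset t}q_s$ (Lemma~\ref{l:t}; the standard volume is self-dual).

The link of an inner~$s$ is a circle, so $s$ lies in equally many simplices~$u$ and inner facets. The link of a boundary~$s$ is an arc, and there is one more~$u$. Hence $I=0$ if $H^1(\mathcal L)\ne0$, and otherwise
\begin{equation}\label{step1}
I(M,\omega)\doteq\prod_{\inn s}q_s^{-1}\cdot\sqrt{\Bigl(\prod_{s\subset\Sigma}q_s\Bigr)\,R\bigl([\mathcal L]/\vol N\bigr)}\;,
\end{equation}
where $R$ is, for the moment, the projection of Lemma~\ref{l:int}.

\smallskip
\emph{Step 2: a filtration.}
The same formulas~\eqref{diff} define three complexes $\mathcal A\subset\mathcal Z\subset\mathcal C$:
\[
\begin{array}{rccccl}
\mathcal C\colon&\bigoplus_uC(u)&\to&\bigoplus_tC(t)&\to&C_c^*\,,\\[.5ex]
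\mathcal Z\colon&\bigoplus_uZ(u)&\to&\bigoplus_tZ(t)&\to&(C_c/\omega H_c)^*,\\[.5ex]
\mathcal A\colon&\bigoplus_u\omega E_u^*&\to&\bigoplus_t\omega E_t^*&\to&(C_c/Z_c)^*.
\end{array}
\]
The first is a complex because $\sum_t[u:t][t:s]=0$ for inner~$s$. The other two are subcomplexes by~\eqref{basic}. We have $\mathcal Z/\mathcal A=\mathcal L$. The coboundary operator identifies $\mathcal B=\mathcal C/\mathcal Z$ with
\[
\bigoplus_uZ^{n-1}(u;E)\to\bigoplus_tE_t\to H_c^*,
\]
where, by~\eqref{basic}, the second map sends $(b_t)$ to the functional $f\mapsto\sum_tf\cdot b_t$. We give $Z^{n-1}(u;E)$ its integer volume. All these volumes are compatible, because a simplex is acyclic over~$\ZZ$.

\smallskip
\emph{Step 3: the complex $\mathcal C$.}
It is a direct sum over the simplices~$s$. For a boundary~$s$, the summand is the cochain complex of a path with coefficients in~$E_s$. For an inner~$s$, it is the cochain complex of a circle, followed by the summation $w\mapsto\sum_t[t:s]w_{t,s}$ around this circle and then by $\omega_s^{-1}\colon E_s\to E_s^*$. In both cases the only cohomology is $H^0=E_s$. Without the map $\omega_s^{-1}$, the same would be true over~$\ZZ$, and the torsion would be $\vol E_s$. Thus the only cohomology of~$\mathcal C$ is $H^0(\mathcal C)=C^{n-2}(M;E)$, and
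\[
[\mathcal C]=\prod_{\inn s}q_s^2\cdot\vol C^{n-2}(M;E).
\]

\smallskip
\emph{Step 4: the complexes $\mathcal B$ and $\mathcal Z$.}
The first two terms of~$\mathcal B$ form a subcomplex~$\mathcal B'$ of
\[
\bigoplus_uC^{n-1}(u;E)\to\bigoplus_tE_t .
\]
The latter complex splits over the facets of~$M$. Its only cohomology is $H^0=C^{n-1}(M;E)$, and its torsion is the standard volume. The quotient by~$\mathcal B'$ is $C^n(M;E)$, placed in degree~0. So we have an exact sequence
\[
0\to H^0(\mathcal B')\to C^{n-1}(M;E)\xrightarrow{\delta}C^n(M;E)\to H^1(\mathcal B')\to0 .
\]
The induced map $H^1(\mathcal B')=H^n(M;E)\to H_c^*$ is the duality isomorphism. Indeed, both spaces vanish if $\Sigma\ne\emptyset$, and for closed~$M$ and $b_u\in C^{n-1}(u;E)$ we have $\sum_tf\cdot\sum_u[u:t]b_{u,t}=\sum_uf\cdot(\delta b_u)_u$. Hence the only cohomology of~$\mathcal B$ is $H^0(\mathcal B)=Z^{n-1}(M;E)$, and $[\mathcal B]$ is the volume determined by $0\to Z^{n-1}\to C^{n-1}\to C^n\to H^n\to0$.

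The long exact sequence of $0\to\mathcal Z\to\mathcal C\to\mathcal B\to0$ now gives $H^2(\mathcal Z)=0$ and
\begin{equation}\label{ZS}
0\to H^0(\mathcal Z)\to C^{n-2}(M;E)\xrightarrow{\delta}Z^{n-1}(M;E)\to H^1(\mathcal Z)\to0 .
\end{equation}
So $H^0(\mathcal Z)=Z^{n-2}(M;E)$ and $H^1(\mathcal Z)=H^{n-1}(M;E)$. Comparing $[\mathcal Z]=[\mathcal C]/[\mathcal B]$ with~\eqref{tau}, we get
\begin{equation}\label{tZ}
[\mathcal Z]=\tau(M)\prod_{\inn s}q_s^2\cdot\frac{\vol Z^{n-2}(M;E)}{\vol H^{n-1}(M;E)} .
\end{equation}

\smallskip
\emph{Step 5: the complex $\mathcal A$.}
By~\eqref{basic}, it is dual to
\[
C_c/Z_c\xrightarrow{\delta}C^{n-1}(M,\Sigma;E)\xrightarrow{\delta}C^n(M,\Sigma;E).
\]
In other words, it consists of the $E^*$-valued 0-cochains, 1-cochains and 2-coboundaries on the cells dual to the inner simplices. These cells form a deformation retract of~$M$. So $H^i(\mathcal A)=H^i(M;E^*)$ for $i=0,1$, while $H^2(\mathcal A)=0$, and
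\begin{equation}\label{tA}
[\mathcal A]=\tau(M,\Sigma)^{-1}\,\frac{\vol H^0(M;E^*)}{\vol H^1(M;E^*)} .
\end{equation}

\smallskip
\emph{Step 6: the cup product.}
The long exact sequence of $0\to\mathcal A\to\mathcal Z\to\mathcal L\to0$ is
\begin{multline}\label{LS}
0\to H^0(M;E^*)\xrightarrow{\omega} Z^{n-2}(M;E)\to H^0(\mathcal L)\\
\to H^1(M;E^*)\to H^{n-1}(M;E)\to H^1(\mathcal L)\to0 .
\end{multline}
We claim that it begins with~\eqref{seq}, up to the signs of the maps.

Let $a\in Z^1(M;E^*)$, and write $a|_u=\delta f_u$ on each~$u$. Then $\alpha_t=\sum_u[u:t]f_u|_t$ is constant on~$t$. Extend $f_u$ affinely and normalize it to vanish at the barycenter of~$u$. Then $\alpha_t$ is the integral of~$a$ along the edge dual to~$t$. Thus $(\omega\alpha_t)$ represents $[a]$ in $H^1(\mathcal A)$, up to a universal sign.

On the other hand, $\delta(f_u\cup\omega)=a\cup\omega$ on~$u$. So the connecting map in~\eqref{ZS} sends $a\cup\omega$ to the class of
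\[
\Bigl(\sum_u[u:t]\,f_u\cup\omega\Bigr)_t=(\omega\alpha_t)_t\,.
\]
The map $H^1\to H^{n-1}$ in~\eqref{LS} is therefore $\pm\cup\omega$, and $H^1(\mathcal L)$ is its cokernel. This proves the first statement of the theorem.

For $(a,z)\in P$, the family $(z-f_u\cup\omega)_u$ lies in $\bigoplus_uZ(u)$, and its differential $-(\omega\alpha_t)$ lies in~$\mathcal A$. This gives a map $P\to H^0(\mathcal L)$, compatible up to signs with \eqref{seq} and~\eqref{LS}. It is an isomorphism by the five lemma, and it matches the two maps called~$R$.

Finally, if $H^1(\mathcal L)=0$, then \eqref{tZ} and~\eqref{tA} give
\[
[\mathcal L]=[\mathcal Z]/[\mathcal A]=\tau(M)\,\tau(M,\Sigma)\prod_{\inn s}q_s^2\cdot\vol P .
\]
Substituting this in~\eqref{step1}, we obtain~\eqref{main}.
\end{proof}

\section{Pachner moves and manifold invariants}\label{s:c}

\subsection{Relations for all Pachner moves}

\begin{theorem}\label{th:b}
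Let the coefficients be constant, let $\Sigma=\partial M$ be nonempty and connected, and let $H_1(M;\ZZ)$ be finite. Then
\[
I(M,\omega)\doteq|H_1(M;\ZZ)|^r\;\W_\Sigma .
\]
\end{theorem}

\begin{proof}
Homology groups in this proof are integral. As $\Sigma$ is connected, $H_1(M)\to H_1(M,\Sigma)$ is onto. So the last two terms of~\eqref{seq} vanish, and $P/N$ is the quotient of $Z^{n-2}(M;\CC^r)/Z_c$ by $\omega\CC^r$.

Restriction embeds $Z^{n-2}(M;\ZZ)/Z^{n-2}(M,\Sigma;\ZZ)$ in $Z^{n-2}(\Sigma;\ZZ)$, as the group of cocycles whose classes extend to~$M$. By duality, its index is the order of the cokernel of $H_2(M,\Sigma)\to H_1(\Sigma)$, that is, $j=|H_1(M)|/|H_1(M,\Sigma)|$. Hence $R(\vol(P/N))=j^r\nu_\Sigma$. By~\eqref{tauZ}, $\tau(M)\tau(M,\Sigma)j^r=|H_1(M)|^{2r}$, and it remains to apply~\eqref{main}.
\end{proof}

A Pachner move in dimension~$n$ replaces a ball~$B$, made of $p$ of the $n$-faces of~$\Delta^{n+1}$, by the ball~$B'$ made of the other $p'=n+2-p$ faces. We orient $B$ and~$B'$ so that they induce the same orientation on their common boundary.

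\begin{theorem}\label{th:P}
Let $n\ge3$, let $rn$ be even, and let $\omega$ be an $(n-2)$-cocycle on~$\Delta^{n+1}$ with values in invertible symmetric $r\times r$ matrices. Then, for every $p=1,\dots,n+1$,
\begin{equation}\label{Pachner}
I(B,\omega)\doteq I(B',\omega)\doteq\W_{\partial B}\ne0 .
\end{equation}
The integrals~\eqref{I} for $B$ and~$B'$ contain $r\binom{p-1}3$ and $r\binom{p'-1}3$ operators~$y_j$, respectively.
\end{theorem}

\begin{proof}
Relation~\eqref{Pachner} is Theorem~\ref{th:b} for balls. The inner simplices of~$B$ are the intersections of nonempty sets of its $p$ top simplices. So the cochain complex of $(B,\partial B)$ is the chain complex of~$\Delta^{p-1}$, with degree $n-i$ corresponding to degree~$i$. The 2-cycles of~$\Delta^{p-1}$ form a group of rank $\binom{p-1}3$.
\end{proof}

\subsection{Closed manifolds}

For closed~$M$, let $h=[\omega]$. Since the values of~$\omega$ are symmetric, the form
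\[
\Omega_h(a,a')=\langle a\cup a'\cup h,[M]\rangle
\]
on $H^1(M;E^*)$ is skew-symmetric. We take its Pfaffian in a unimodular basis. The Pfaffian is $0$ on an odd-dimensional space and $1$ on the zero space.

\begin{theorem}\label{th:closed}
For a closed manifold, $I(M,\omega)\doteq\tau(M)\Pf\Omega_h$. With constant coefficients,
\[
I(M,\omega)\doteq|\Tors H_1(M;\ZZ)|^r\,\Pf\Omega_h .
\]
\end{theorem}

\begin{proof}
The space $H^{n-1}(M;E)$ is dual to $H^1(M;E^*)$, and in dual bases $\cup\,\omega$ has the matrix $\pm\Omega_h$. If it is degenerate, both sides vanish. Otherwise $P=N$, and \eqref{seq} shows that $\vol(P/N)$ is the number $\det\Omega_h=(\Pf\Omega_h)^2$. Also, $\tau(M,\Sigma)=\tau(M)$. Now use \eqref{main} and~\eqref{tauZ}.
\end{proof}

\begin{xmp}
Let $n=4$ and $r=1$. For the torus~$T^4$, we get $I\doteq\frac12\langle h\cup h,[T^4]\rangle$. For the product of~$S^2$ with a surface of genus~$g$, we get $I\doteq\langle h,[S^2]\rangle^g$. For every closed simply connected manifold, $I\doteq1$.
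\end{xmp}

\begin{xmp}
For a general~$E$, choose volumes on $H^i(M;E)$ for $i\le n-2$. The exact sequences $0\to Z^{i-1}\to C^{i-1}\to Z^i\to H^i\to0$ then determine a volume on~$Z^{n-2}$. With this choice, $\tau(M)$ is, by definition, the Reidemeister torsion of $(M,E)$ or its inverse. Taking $E=\rho\oplus\rho^{-1}$, with $\rho$ running over the nontrivial characters, we recover the classical invariants that distinguish the homotopy equivalent lens spaces $L(7,1)$ and $L(7,2)$, see~\cite{Milnor}. However, homeomorphisms of compact polyhedra are simple homotopy equivalences~\cite{Chapman}. So these twisted amplitudes of closed manifolds are still invariant under homeomorphisms.
\end{xmp}

\begin{remark}
For $n=4$, $r=1$ and $b_2^+=1$, the same Pfaffian, with $h$ equal to half the first Chern class of a $\mathrm{Spin}^c$ structure, occurs in the wall-crossing formula for Seiberg--Witten invariants~\cite{LL}.
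\end{remark}

\subsection{Homotopy invariance for arbitrary boundary}

Let $M$ and~$M'$ have the same oriented triangulated boundary~$\Sigma$, with the same vertex order, cocycle and coordinates $\beta_t,\gamma_t$ on it. Let $\varphi\colon M'\to M$ be a map identical on~$\Sigma$. Extend the cocycles $\omega$ and~$\omega'$ of the two manifolds to normalized singular cocycles. Then $\varphi^*\omega-\omega'$ vanishes on the simplices of~$\Sigma$, and so has a class in the relative cohomology of $(M',\Sigma)$.

\begin{theorem}\label{th:h}
Let the coefficients be constant. If $\varphi$ is an orientation-preserving homotopy equivalence and the relative class of $\varphi^*\omega-\omega'$ is zero, then $I(M',\omega')\doteq I(M,\omega)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:closed}, we may assume that $\Sigma\ne\emptyset$. The numbers~\eqref{tauZ} are the same for $M$ and~$M'$. Definition~\eqref{Pdef} and the map~$R$ make sense for any connected simplicial set $X\supset\Sigma$ with any cocycle extending~$\omega|_\Sigma$; invertibility is not needed outside~$\Sigma$. Let $Q(X)$ be the quotient of~$P$ by $Z^{n-2}(X,\Sigma)$, so that $Q(M)=P/N$. Sequence~\eqref{seq} gives an exact sequence, with coefficients in~$\CC^r$,
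\[
0\to H^0(X)\to Z_X\to Q(X)\to H^1(X)\to H^{n-1}(X),
\]
where $Z_X$ consists of the $(n-2)$-cocycles on~$\Sigma$ whose classes extend to~$X$. The four terms other than $Q(X)$ are defined over~$\ZZ$. When the last map is onto, their integer volumes determine the volume used in~\eqref{main}.

A weak equivalence identical on~$\Sigma$ induces isomorphisms of these four terms over~$\ZZ$. By the five lemma, it induces an isomorphism of the spaces~$Q$, preserving $R$ and the volume. We apply this to
\[
M'\subset\operatorname{Sing}M'\xrightarrow{\varphi}\operatorname{Sing}M\supset M .
\]
It remains to consider the replacement of~$\omega$ by $\omega+\delta\mu$, where $\mu|_\Sigma=0$. Here we use the map $(a,z)\mapsto(a,\,z-a\cup\mu)$. It takes $(\delta f,f\cup\omega)$ to $(\delta f,\,f\cup(\omega+\delta\mu)-\delta(f\cup\mu))$, so it is well defined on~$Q$. It preserves~$R$ and induces the identity on the other four terms.
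\end{proof}

\section{The four-dimensional theory}\label{s:4}

In this Section, $n=4$ and $r=1$. As in \cite{KI,KII}, we assume that the $\beta_t,\gamma_t$ are chosen so that all weights have the Gaussian form~\eqref{eta}; such a choice is constructed in~\cite{KI} for generic~$\omega$. By Example~\ref{x:4}, our matrices~$F_u$ are those of \cite{KI,KII}. We have to compare the normalizations.

\subsection{The factors $\eta_u$}

In \cite[Subsection~6.2]{KII}, the factors attached to 4-simplices are obtained from a move 0--2. It inserts two oppositely oriented copies of a simplex, say $u=12345$, glued along the three tetrahedra that contain the edge~$12$. Let $w$ be a linear form in the variables of these tetrahedra, with $\langle d_{12},w\rangle=1$. Let $\tilde x$ be the column~$x$ with $x_{1345}$ and~$x_{2345}$ replaced by new variables. Then
\begin{multline}\label{pillow}
\iiint w\,\exp\bigl(-\tfrac12x^{\mathrm T}F_ux+\tfrac12\tilde x^{\mathrm T}F_u\tilde x\bigr)\,\mathrm dx_{1234}\,\mathrm dx_{1235}\,\mathrm dx_{1245}\\
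=\Phi\,(x_{1345}-\tilde x_{1345})(x_{2345}-\tilde x_{2345}).
\end{multline}
Here $\pm\Phi$ is the determinant of the $3\times3$ matrix made of the coefficients of~$w$ and of the block of~$F_u$ between the three glued and the two free tetrahedra. The move creates the triangles $123$, $124$, $125$ and a second copy of~$345$. Invariance of the normalized integral under this move is therefore the condition
\begin{equation}\label{02}
\eta_u^2\,\Phi=\pm\,q_{123}\,q_{124}\,q_{125}\,q_{345},
\end{equation}
which determines $\eta_u$ up to a fourth root of unity.

\begin{lemma}\label{l:eta}
The factors~$\eta_u$ defined by~\eqref{eta} satisfy~\eqref{02}.
\end{lemma}

\begin{proof}
Consider the map $L_u\to\CC\oplus V_{1345}\oplus V_{2345}$ given by the scalar product with~$w$ and by the two restrictions. In the basis $\partial_t+(F_ux)_t$ of~$L_u$ and the coordinates $\beta_t,\gamma_t$, its determinant is $\pm\Phi$. If we use the volume $\nu_u\prod_{s\subset u}q_s$ on~$L_u$ instead, the determinant becomes $\pm\eta_u^2\Phi$.

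Now represent classes modulo~$\omega$ by cocycles vanishing on the triangle~$345$. On each of the three spaces, the natural volume is $\omega_{345}^{-1}$ times the integer volume of such cocycles. The restriction of these cocycles from~$u$ to the two tetrahedra is onto over~$\ZZ$, and its kernel is generated by the coboundary of the edge~$12$. As $\langle d_{12},w\rangle=1$, the determinant in the natural volumes is $\pm\omega_{345}$. By Lemma~\ref{l:t},
\[
\eta_u^2\Phi=\pm\,\omega_{345}\,\frac{\prod_{s\subset u}q_s}{\prod_{s\subset1345}q_s\,\prod_{s\subset2345}q_s}=\pm\,q_{123}\,q_{124}\,q_{125}\,q_{345}.\qedhere
\]
\end{proof}

\subsection{The exotic complex and the invariant}

Let $M$ be closed, let $T$ be the set of its tetrahedra, and let $F=\sum_uF_u$, regarded as a $T\times T$ matrix. The exotic complex of~\cite{KI} is
\begin{equation}\label{exotic}
0\to\CC\xrightarrow{\omega}Z^2(M;\CC)\xrightarrow{\beta}\CC^T\xrightarrow{F}\CC^T\xrightarrow{\beta^{\mathrm T}}Z^2(M;\CC)^*\xrightarrow{\omega^{\mathrm T}}\CC\to0 .
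\end{equation}
When it is acyclic, the invariant proposed in~\cite{KII} is
\begin{equation}\label{IK}
\prod_sq_s^{-1}\,\prod_u\eta_u\cdot\frac{(\text{minor of }\omega)\cdot\Pf(\text{submatrix of }F)}{\text{minor of }\beta}\,,
\end{equation}
with complementary sets of rows and columns in consecutive maps.\footnote{We normalize the Pfaffian as the Berezin integral of the product of weights. In~\cite{KII}, the middle map is written as $-F/2$, which accounts for the explicit power of~2 in Lemma~1 there.} We use the integer volume on~$Z^2$. For simply connected~$M$, this is the choice made in~\cite{KI}, with an integral basis of~$H^2$.

\begin{theorem}\label{th:4}
\begin{enumerate}\itemsep 0pt
\item The 3--3 relation conjectured in~\cite{KII} holds up to a fourth root of unity. That is, with the factors~$\eta_u$ included in the weights,
\begin{multline*}
\frac1{q_{123}}\iiint\W_{12345}\W_{12346}\W_{12356}\,\mathrm dx_{1234}\,\mathrm dx_{1235}\,\mathrm dx_{1236}\\
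\doteq\frac1{q_{456}}\iiint\W_{12456}\W_{13456}\W_{23456}\,\mathrm dx_{1456}\,\mathrm dx_{2456}\,\mathrm dx_{3456}.
\end{multline*}
\item Complex~\eqref{exotic} is exact outside its two middle terms. Its homology in these terms is the kernel of\/ $\cup\,h\colon H^1(M;\CC)\to H^3(M;\CC)$ and the dual of this kernel.
\item When this kernel is zero, the quantity~\eqref{IK} is given by~\eqref{intro}. In particular, for every simply connected~$M$ and every~$h$, the complex is acyclic and \eqref{IK} is a fourth root of unity.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By Lemma~\ref{l:eta}, this is Theorem~\ref{th:P} with $p=p'=3$.

2. As all weights are Gaussian, a vector $\xi\in\CC^T$ determines, for each~$u$, a unique $z_u\in L_u$ with $\beta_t(z_u)=\xi_t$ for $t\subset u$. We have $(F_u\xi)_t=-[u:t]\,\gamma_t(z_u)$. So $F\xi=0$ exactly when the~$z_u$ agree in every~$V_t$, that is, $\ker F=H^0(\mathcal L)=P$. Under this identification, $\beta$ is the map $Z^2\to P$ of~\eqref{seq}. This gives the homology of the left half of~\eqref{exotic}, and the right half is dual to it.

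3. In~\eqref{I}, take the~$y_j$ to be linear forms in the variables~$x_t$ that label the rows of the chosen minor of~$\beta$. Then $y_1\cdots y_k$ is the product of these variables, multiplied by $\pm(\text{minor of }\omega)/(\text{minor of }\beta)$. Integration produces the Pfaffian of the complementary submatrix of~$F$, as in \cite[Lemma~1]{KII}. So \eqref{IK} is the amplitude $I(M,\omega)$, and Theorem~\ref{th:closed} applies.
\end{proof}

\begin{remark}
In item~1, the ratio of the two sides is locally constant in the parameters, since it takes finitely many values. The variety of the~$q_s$ is irreducible, because the hyperplanes $\omega_s=0$ in $Z^2(\Delta^5;\CC)$ are distinct. So, for any convention that makes $F_u$ and~$\eta_u^2$ rational functions of the~$q_s$, the square of the ratio is one constant,~$\pm1$. A single numerical evaluation, such as those reported in~\cite{KII}, then determines it. We have not repeated these evaluations.
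\end{remark}

\end{document}
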